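# Stokes layer potentials without symbols: a short proof of the Kohr–Nistor–Wendland theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Nistor and Wendland used pseudodifferential calculus to prove that the boundary layer operators of a generalized Stokes operator are invertible and that its Dirichlet problem is well posed. We give a short proof that uses only elementary Sobolev space theory. One energy lemma gives invertibility in the energy spaces. Conjugation by flows then transfers it to all Sobolev spaces. The proof also removes two hypotheses.

## 1. The theorem and its context

Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n$. Let $\Omega=\Omega_+$ be a connected open subset and put $\Omega_-=M\setminus\overline\Omega$. We assume that $\Omega_+$ and $\Omega_-$ have the same smooth boundary $\Gamma\neq\emptyset$. Let $\nu$ be the unit normal pointing out of $\Omega$. Traces from $\Omega_\pm$ are written $u_\pm$, and $[u]=u_+-u_-$.

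All spaces are complex, and $H^s(\Gamma)$ means $H^s(\Gamma;TM)$. The symbols $(\cdot,\cdot)$ and $\perp$ refer to the $L^2$ product or the duality extending it. Throughout, $U=(u,p)$ and $W=(w,q)$ consist of a vector field (the velocity) and a function (the pressure).

Given smooth functions $V,V_0\ge0$ on $M$, put

$$
\Xi U=\big(2\operatorname{Def}^*\operatorname{Def}u+Vu+\nabla p,\ \ \nabla^*u-V_0p\big),
$$

$$
\gamma U=u|_\Gamma,\qquad TU=\big(-2(\operatorname{Def}u)\nu+p\nu\big)\big|_\Gamma .
$$

Here $\operatorname{Def}u$ is the symmetrized covariant derivative and $\nabla^*=-\operatorname{div}$. Our only further hypothesis is:

**(H)** *On each component of $\Omega_-$, either $V\not\equiv0$ or there is no nonzero Killing field.*

Let $\Pi$ be the orthogonal projection onto $\ker\Xi$, and let $\Xi^{(-1)}=(1-\Pi)(\Xi+\Pi)^{-1}$ be the Moore–Penrose inverse. The single and double layer potentials of [1, Definition 5.3] are

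$$
\mathcal S=\Xi^{(-1)}\gamma^*,\qquad \mathcal D=\Xi^{(-1)}T^*,
$$

where $\gamma^*g$ and $T^*h$ are the distributions $W\mapsto(g,w)_\Gamma$ and $W\mapsto(h,TW)_\Gamma$. Put $S=\gamma\mathcal S$, and let $Kh$ be the mean of the two traces of the velocity of $\mathcal Dh$. Section 4 shows that these definitions make sense and that the interior trace is $(\frac12+K)h$, as in [1].

For an open set $D$, let $\mathcal N(D)$ consist of the pairs $(0,p)$ with $p$ locally constant on $D$ and $V_0p=0$. We extend such $p$ by zero outside $D$. Define

$$
Z=\{[p]\nu:(0,p)\in\mathcal N(\Omega)\},\qquad Z'=\{[p]\nu:(0,p)\in\mathcal N(M\setminus\Gamma)\}.
$$

These are finite-dimensional spaces of smooth sections. We have $Z=\mathbb C\nu$ if $V_0\equiv0$ on $\Omega$, and $Z=0$ otherwise.

**Theorem.** *Assume (H). For every real $s$, the operators $K:H^s(\Gamma)\to H^s(\Gamma)$ and $S:H^s(\Gamma)\to H^{s+1}(\Gamma)$ are bounded, and the following hold.*

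**(a)** *The operator $\frac12+K$ is an automorphism of $H^s(\Gamma)\cap Z^\perp$. If $V_0\not\equiv0$ on $M$, it maps all of $H^s(\Gamma)$ into $Z^\perp$.*

**(b)** *The operator $S$ is symmetric, has kernel $Z'$, and is an isomorphism from $H^s(\Gamma)\cap Z'^\perp$ onto $H^{s+1}(\Gamma)\cap Z'^\perp$.*

**(c)** *Let $m\ge0$ be an integer and $f\in H^{m+1/2}(\Gamma)\cap Z^\perp$. The Dirichlet problem*

$$
\Xi U=0\ \text{ in }\Omega,\qquad u_+=f
$$

*has a solution in $H^{m+1}(\Omega;TM)\oplus H^m(\Omega)$. It is unique if $Z=0$, and unique up to a constant pressure otherwise. Every solution satisfies*

$$
\|u\|_{H^{m+1}(\Omega)}+\|p-p_\Omega\|_{H^m(\Omega)}\le C_m\|f\|_{H^{m+1/2}(\Gamma)},
$$

*where $p_\Omega=0$ if $Z=0$, and $p_\Omega$ is the mean of $p$ otherwise. One solution is $\mathcal D(\frac12+K)^{(-1)}f$. If $f\perp Z'$, then $\mathcal SS^{(-1)}f$ is also a solution.*

### Previous results

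The main results of [1] are its Theorems 6.6–6.8 (invertibility) and 7.1–7.2 (well-posedness). The theorem above contains all five.

- Theorems 6.6 and 6.7 assume (H) and that $V_0\not\equiv0$ on every component of $\Omega_-$. Then $Z'=Z$, and they follow from (a) and (b) with $s=0$.
- Theorem 6.8 is (a) with $s=0$, $V_0\equiv0$ and $\Gamma$ connected.
- Theorems 7.1 and 7.2 follow from (c). As in [1], take $M$ to be the double of $\overline\Omega$ and extend $V,V_0$ so that both are positive somewhere in $\Omega_-$. (The integral of $p$ in Theorem 7.1 must be read as its mean.)

The proof in [1] develops boundary limits of pseudodifferential operators. It invokes Douglis–Nirenberg ellipticity, Beals' theorem on inverses, and a mapping theorem for symbols of rational type. It then computes the principal symbols of $S$ and $K$ and applies Fredholm theory. The sequel [2] extends this method to cylindrical ends and refers to [1] for the compact case. I know of no other proof of the full statement.

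For $V_0=0$ there is a large earlier literature, including [3] for smooth Euclidean domains and [4, 5] for Lipschitz domains in manifolds. Variational treatments of layer potentials appear in [6, 10], and for the incompressible Stokes system in [7, 8, 9]. The variational argument by itself gives invertibility only in the energy spaces $H^{\pm1/2}(\Gamma)$.

### What is new

The contribution is a proof of the full theorem that uses no pseudodifferential operators, singular integrals or quoted elliptic regularity theorem. It has two ingredients:

1. One lemma solves every variational problem that arises, regardless of where $V_0$ vanishes.
2. A class of operators closed under inversion turns invertibility in $H^{\pm1/2}$ into invertibility in every $H^s$.

As a by-product, neither the condition on $V_0$ in $\Omega_-$ nor the connectedness of $\Gamma$ is needed for (a). We do not reprove the symbol formulas of [1], since we do not use them.

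The underlying ideas are classical. Viewing potentials as solutions of transmission problems follows [6–10]. The proof of Lemma 1 follows Duvaut and Lions [11, Chapter III]. Section 3 is a form of Nirenberg's translation method [12], modelled on the equivariance argument of Ebin and Marsden [13] (see also [14]) and on Cordes' smooth operators [15].

We take for granted basic functional analysis, the trace and embedding theorems, and duality and interpolation of Sobolev spaces on closed manifolds.

## 2. One solvability lemma

In this section $D$ is $M$, $\Omega_+$, $\Omega_-$, or the disjoint union $M\setminus\Gamma=\Omega_+\sqcup\Omega_-$. We write $\|\cdot\|_k$ for the norm of $H^k(D)$, with $H^{-1}=(H^1_0)^*$. We begin with three classical facts and include their short proofs.

**Lemma 1.** *For $p\in L^2(D)$ and $u\in H^1(D;TM)$, the inequalities of Nečas and Korn hold:*

$$
\|p\|_0\le C(\|\nabla p\|_{-1}+\|p\|_{-1}),\qquad \|u\|_1\le C(\|\operatorname{Def}u\|_0+\|u\|_0).
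$$

*If $\operatorname{Def}u=0$ on a connected open set and $u$ vanishes on a nonempty open subset of it, then $u$ vanishes on the whole set.*

*Proof.* A partition of unity reduces both inequalities to sections supported in a chart. On $\mathbb R^n$, the first follows from Plancherel's theorem. For the half-space $x_n>0$, define

$$
\begin{aligned}
R\varphi(x)&=\varphi(x)+3\varphi(x',-x_n)-4\varphi(x',-2x_n),\\
Q\varphi(x)&=\varphi(x)-3\varphi(x',-x_n)+2\varphi(x',-2x_n).
\end{aligned}
$$

Both map $H^1(\mathbb R^n)$ to $H^1_0(\mathbb R^n_+)$, so their adjoints map $H^{-1}(\mathbb R^n_+)$ to $H^{-1}(\mathbb R^n)$. Also $R\partial_n=\partial_nQ$. Hence $R^*p$ is an $L^2$ extension of $p$ with $\partial_nR^*p=Q^*\partial_np$ and $\partial_jR^*p=R^*\partial_jp$ for $j<n$. The inequality on $\mathbb R^n$, applied to $R^*p$, gives the one on the half-space.

In coordinates, $e_{ij}=\frac12(\partial_iu_j+\partial_ju_i)$ differs from $(\operatorname{Def}u)_{ij}$ by terms of order zero, and

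$$
\partial_i\partial_ju_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}.
$$

So the first inequality, applied to $\partial_ju_k$, gives the second.

If $\operatorname{Def}u=0$, the same identity expresses $\partial^2u$ linearly in $(u,\partial u)$, with smooth coefficients. Then $u$ is smooth by induction, and $(u,\partial u)$ satisfies a linear ODE along every curve in a chart. This proves the last assertion. ∎

Call $u$ a *null field* if $\operatorname{Def}u=0$ and $Vu=0$. By (H) and Lemma 1, there is no nonzero null field in $H^1(\Omega_-)$, and hence none in $H^1(M)$. Extending by zero, we see that there is none in any $H^1_0(D)$.

On $\mathcal H(D)=H^1(D;TM)\oplus L^2(D)$, consider the Hermitian form

$$
B_D(U,W)=2(\operatorname{Def}u,\operatorname{Def}w)_D+(Vu,w)_D+(p,\nabla^*w)_D+(\nabla^*u,q)_D-(V_0p,q)_D .
$$

The equation $\Xi U=0$ in $D$ means that $B_D(U,\cdot)$ vanishes on $H^1_0\oplus L^2$. Functionals are taken to be antilinear.

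**Lemma 2.** *Let $X$ be a closed subspace of $H^1(D;TM)$ that contains $H_0^1(D;TM)$ and no nonzero null field. Put $\mathcal X=X\oplus L^2(D)$, and define $L:\mathcal X\to\mathcal X^*$ by $LU=B_D(U,\cdot)$. Then $\ker L\subset\mathcal N(D)$, and the range of $L$ contains every functional that vanishes on $\mathcal N(D)$.*

*Proof.* Changing the sign of the pressure gives

$$
\operatorname{Re}B_D\big(U,(u,-p)\big)=2\|\operatorname{Def}u\|_0^2+(Vu,u)_D+(V_0p,p)_D. \tag{1}
$$

Testing with $(w,0)$ for $w\in H^1_0$ gives

$$
\|\nabla p\|_{-1}\le\|LU\|+C\|u\|_1. \tag{2}
$$

If $LU=0$, then (1) gives $u=0$ and $V_0p=0$, and (2) gives $\nabla p=0$. Thus $\ker L\subset\mathcal N(D)$.

For general $U$, (1), (2) and Lemma 1 give

$$
\|u\|_1^2\le C(\|LU\|\,\|U\|+\|u\|_0^2),\qquad \|p\|_0\le C(\|LU\|+\|u\|_1+\|p\|_{-1}).
$$

Hence $\|U\|\le C(\|LU\|+\|u\|_0+\|p\|_{-1})$. The embedding $\mathcal X\to L^2\oplus H^{-1}$ is compact, so $L$ has closed range. Since $B_D$ is Hermitian, that range is the annihilator of $\ker L$. ∎

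Abbreviate $\mathcal H=\mathcal H(M\setminus\Gamma)$ and $B=B_{M\setminus\Gamma}$. Then $\mathcal H(M)=\{U\in\mathcal H:[u]=0\}$. The divergence theorem gives

$$
B\big((0,p),W\big)=-([p]\nu,w)_\Gamma\qquad\text{for }(0,p)\in\mathcal N(M\setminus\Gamma),\ W\in\mathcal H(M). \tag{3}
$$

**Corollary 3.** *Let $f\in H^{1/2}(\Gamma)$. Suppose that $D=\Omega$ and $f\perp Z$, or that $D=M\setminus\Gamma$ and $f\perp Z'$. Then there is $U\in\mathcal H(D)$, unique modulo $\mathcal N(D)$, with $\Xi U=0$ in $D$ and velocity trace $f$ (from both sides in the second case). Moreover, for some $g\in H^{-1/2}(\Gamma)$,*

$$
B_D(U,W)=(g,w)_\Gamma\qquad\text{for all }W\in\mathcal H(M).
$$

*Proof.* Choose $F\in\mathcal H(M)$ with $\gamma F=f$. By (3), $B_D(F,\cdot)$ vanishes on $\mathcal N(D)$. Lemma 2 with $X=H^1_0(D;TM)$ gives $U_0\in\mathcal X$ with $LU_0=B_D(F,\cdot)$. Take $U=F-U_0$. Uniqueness follows from the same lemma. Finally, $B_D(U,\cdot)$ vanishes on the kernel of the surjection $\gamma:\mathcal H(M)\to H^{1/2}(\Gamma)$, so it factors through $\gamma$. ∎

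## 3. Regularity from flows

Let $Y_1,\dots,Y_k$ be smooth real vector fields on $M$ that are tangent to $\Gamma$. Their flows $\phi^j$ preserve $\Gamma$ and $\Omega_\pm$. So the pull-backs

$$
\tau_t=(\phi^1_{t_1})^*\cdots(\phi^k_{t_k})^*,\qquad t\in\mathbb R^k,
$$

act invertibly on Sobolev spaces of tensor fields on $M$, on $\Omega_\pm$ and along $\Gamma$, and on their direct sums.

Call a bounded operator $L$ between such spaces **regular** if, for every $k$ and every choice of the $Y_j$, the family $L_t=\tau_tL\tau_t^{-1}$ is $C^\infty$ in $t$ in the operator norm. The following operators are regular.

- **Restrictions, traces, and the identification $L^2(\Omega_+)\oplus L^2(\Omega_-)=L^2(M)$.** These commute with $\tau_t$.
- **Differential operators $H^a\to H^b$ of order at most $a-b$ with smooth coefficients, and operators with smooth kernels.** Here $L_t$ is of the same kind, and its coefficients or kernel are smooth jointly in $t$ and the space variables.
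- **Sums, products and inverses of regular operators.** These operations commute with conjugation and are smooth in the operator norm.
- **Adjoints of regular operators between spaces on $M$ or $\Gamma$.** A change of variables gives $(\tau_t^{-1})^*=\mu_t\tau_t$, where $\mu_t(x)$ is a bundle automorphism smooth in $(t,x)$. Hence $(L^*)_t=\mu_t^{-1}(L_t)^*\mu_t$.

Write $\mathcal L_Y$ for the Lie derivative.

**Lemma 4.** *If $L:H^a(\Gamma)\to E$ is regular, then*

$$
\|\mathcal L_{Y_1}\cdots\mathcal L_{Y_k}Lf\|_E\le C\|f\|_{H^{a+k}(\Gamma)}. \tag{4}
$$

*If $E=H^b(\Gamma)$, then $L$ defines a bounded operator $H^{a+s}(\Gamma)\to H^{b+s}(\Gamma)$ for every real $s$.*

*Proof.* By density, we may assume that $f$ is smooth. Apply $\partial_{t_1}\cdots\partial_{t_k}$ at $t=0$ to the identity

$$
\tau_tLf=L_t\tau_tf.
$$

In the sense of distributions, the left side gives $\mathcal L_{Y_1}\cdots\mathcal L_{Y_k}Lf$. The right side is smooth with values in $E$, and the Leibniz rule gives (4).

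Where $Y$ is a coordinate field, $\mathcal L_Y$ is the componentwise partial derivative. So if $E=H^b(\Gamma)$, taking the $Y_j$ to be cut-off tangential coordinate fields proves the last assertion for integers $s\ge0$. Applying this to $L^*$ and dualizing gives integers $s\le0$. Interpolation gives all real $s$. ∎

If only spaces on $M$ are involved, this section applies word for word with arbitrary vector fields $Y_j$ and with $M$ in place of $\Gamma$.

## 4. The layer potentials

Lemma 2 with $D=M$ shows that $\ker\Xi=\mathcal N(M)$ and that $\Xi+\Pi:\mathcal H(M)\to\mathcal H(M)^*$ is an isomorphism. Explicitly,

$$
\Pi U=\Big(0,\ \kappa\int_Mp\Big),\qquad
\kappa=\begin{cases}1/\operatorname{vol}(M)&\text{if }V_0\equiv0\text{ on }M,\\ 0&\text{otherwise.}\end{cases}
$$

By the last sentence of Section 3, $(\Xi+\Pi)^{-1}$ maps smooth sections continuously to smooth sections. By transposition, $\Xi+\Pi$ is invertible on distributions. Thus $\mathcal S$ and $\mathcal D$ are well defined.

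**Lemma 5.** *The operators $\mathcal D:H^{1/2}(\Gamma)\to\mathcal H$ and $\mathcal S:H^{-1/2}(\Gamma)\to\mathcal H$ are regular. The pair $U=\mathcal Dh+\mathcal Sg$ satisfies*

$$
[u]=h,\qquad B(U,W)=(g,w)_\Gamma-\kappa\,(h,\nu)_\Gamma\,(1,q)_M\quad\text{for all }W\in\mathcal H(M). \tag{5}
$$

*Every other solution of (5) in $\mathcal H$ has the same velocity.*

*Proof.* For $U\in\mathcal H$, let $\mathcal BU=B(U,\cdot)\in\mathcal H(M)^*$. Integration by parts on both sides of $\Gamma$ gives $(U,\Xi W)_M=B(U,W)+([u],TW)_\Gamma$ for smooth $W$. That is,

$$
\Xi U=\mathcal BU+T^*[u]. \tag{6}
$$

Consider

$$
\Theta:\mathcal H\to H^{1/2}(\Gamma)\oplus\mathcal H(M)^*,\qquad \Theta U=([u],\ \mathcal BU+\Pi U).
$$

The first component is onto and has kernel $\mathcal H(M)$. On that kernel, the second component is the isomorphism $\Xi+\Pi$. Hence $\Theta$ is an isomorphism.

It is also regular. Indeed, $\mathcal BU$ is obtained by computing $u$, $\operatorname{Def}u$, $\nabla^*u$ and $p$ on $\Omega_\pm$, regarding them as elements of $L^2(M)$, and applying differential operators on $M$.

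By (6), $(\Xi+\Pi)\Theta^{-1}(h,\gamma^*g)=T^*h+\gamma^*g$. Therefore

$$
U=\mathcal Dh+\mathcal Sg=(1-\Pi)\,\Theta^{-1}(h,\gamma^*g).
$$

This proves regularity and $[u]=h$. Next,

$$
\Xi U=(1-\Pi)(T^*h+\gamma^*g)=T^*h+\gamma^*g-\big(0,\kappa(h,\nu)_\Gamma\big).
$$

Comparing with (6) gives the rest of (5). Two solutions of (5) differ by an element of $\ker\Xi=\mathcal N(M)$, whose velocity is zero. ∎

Put $A=\frac12+K$. Since $[u]=h$, the interior trace of the velocity of $\mathcal Dh$ is $Ah$. By Lemma 5, $A:H^{1/2}(\Gamma)\to H^{1/2}(\Gamma)$ and $S:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ are regular.

## 5. Proof of the theorem

### Step 1. The single layer operator in the energy space

The operator $S=\gamma\,\Xi^{(-1)}\gamma^*$ is symmetric. If $Sg=0$, then $\mathcal Sg=(0,p)\in\mathcal N(M\setminus\Gamma)$ by uniqueness in Corollary 3. Comparing (3) with (5) gives $g=-[p]\nu\in Z'$. Conversely, (3) and Lemma 5 show that $S$ vanishes on $Z'$. So $\ker S=Z'$, and by symmetry the range of $S$ lies in $Z'^\perp$.

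Given $f\in H^{1/2}(\Gamma)\cap Z'^\perp$, take $U$ and $g$ from Corollary 3 with $D=M\setminus\Gamma$. They satisfy (5) with $h=0$, so $Sg=f$. Thus $S$ maps $H^{-1/2}(\Gamma)\cap Z'^\perp$ bijectively onto $H^{1/2}(\Gamma)\cap Z'^\perp$.

### Step 2. The double layer operator in the energy space

If $Z\ne0$, testing (5) with $W=(0,\mathbf 1_\Omega)$ gives

$$
(Ah,\nu)_\Gamma=\kappa\operatorname{vol}(\Omega)\,(h,\nu)_\Gamma. \tag{7}
$$

So $A$ preserves $Z^\perp$, and its whole range lies in $Z^\perp$ when $\kappa=0$. Note also that $\kappa\neq0$ forces $Z=\mathbb C\nu$. Hence the last term of (5) vanishes whenever $h\perp Z$.

To show that $A$ is bijective on $H^{1/2}(\Gamma)\cap Z^\perp$, we use Lemma 2 on $\Omega_-$ with

$$
X=\{w\in H^1(\Omega_-;TM):w_-\perp Z\},\qquad \mathcal X=X\oplus L^2(\Omega_-).
$$

*Injectivity.* Let $h\perp Z$ and $Ah=0$, and put $U=\mathcal Dh$. By uniqueness in Corollary 3, $U=(0,c)$ on $\Omega$, with $c\nu\in Z$. Since $u_-=-h$, we have $U|_{\Omega_-}\in\mathcal X$. Extend any $W\in\mathcal X$ to an element of $\mathcal H(M)$. Then (5) and (3) give

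$$
B_{\Omega_-}(U,W)=-B_\Omega(U,W)=(c\nu,w)_\Gamma=0.
$$

By Lemma 2, $u=0$ on $\Omega_-$. So $h=0$.

*Surjectivity.* Given $f\perp Z$, take $U$ on $\Omega$ and $g$ from Corollary 3. The functional $W\mapsto-(g,w)_\Gamma$ vanishes on $\mathcal N(\Omega_-)$. So Lemma 2 lets us define $U|_{\Omega_-}\in\mathcal X$ with

$$
B_{\Omega_-}(U,W)=-(g,w)_\Gamma\qquad\text{for all }W\in\mathcal X.
$$

The functional $B(U,\cdot)$ on $\mathcal H(M)$ now vanishes whenever $\gamma W\perp Z$. It therefore equals $W\mapsto(c\nu,w)_\Gamma$ for some $c\nu\in Z$. Add $c$ to the pressure in $\Omega$. By (3), this makes $B(U,\cdot)=0$ on $\mathcal H(M)$.

Put $h=[u]=f-u_-$. Then $h\perp Z$, so $U$ solves (5) with this $h$ and zero single layer density. By Lemma 5, $Ah=u_+=f$.

### Step 3. All Sobolev exponents

Let $P$ and $P'$ be the orthogonal projections onto $Z$ and $Z'$. They have smooth kernels. By Steps 1 and 2,

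$$
\widetilde A=A(1-P)+P:H^{1/2}(\Gamma)\to H^{1/2}(\Gamma),\qquad
\widetilde S=S+P':H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)
$$

are regular isomorphisms. So their inverses are regular.

By Lemma 4, the operators $A$, $S$, $\widetilde A^{\pm1}$ and $\widetilde S^{\pm1}$ are bounded on the whole Sobolev scale. Identities between them persist by density of smooth sections. Hence $\widetilde A:H^s\to H^s$ and $\widetilde S:H^s\to H^{s+1}$ are isomorphisms for every $s$.

They commute with $P$ and $P'$ respectively, and they agree with $A$ on $Z^\perp$ and with $S$ on $Z'^\perp$. The identities $SP'=0$ and, for $\kappa=0$, $PA=0$ also persist. This proves (a) and (b).

### Step 4. The Dirichlet problem

Let $f\in H^{m+1/2}(\Gamma)\cap Z^\perp$. Corollary 3 gives a solution in $\mathcal H(\Omega)$, unique modulo $\mathcal N(\Omega)$.

*Representation.* Let $h$ be any solution of $Ah=f$, for instance $A^{(-1)}f$. Then $\widetilde Ah-f=(1-A)Ph$ is smooth, so $h\in H^{m+1/2}(\Gamma)$. If $\kappa\ne0$, then (7) gives $(h,\nu)_\Gamma=0$. So in all cases (5) shows that $\mathcal Dh$ solves the Dirichlet problem. If $f\perp Z'$, then $g=S^{(-1)}f$ lies in $H^{m-1/2}(\Gamma)$ and satisfies $Sg=f$, by (b). So $\mathcal Sg$ is also a solution.

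*Regularity and the estimate.* By uniqueness, it suffices to treat the solution $U=(\mathcal D\widetilde A^{-1}f)|_\Omega$. The map $f\mapsto U$ is regular from $H^{1/2}(\Gamma)$ to $\mathcal H(\Omega)$, so (4) applies.

In coordinates, put $J=(u,\partial u,p)$. In interior charts, (4) bounds all derivatives of $J$ of order at most $m$ in $L^2$ by $C\|f\|_{H^{m+1/2}}$. Near $\Gamma$, in boundary normal coordinates $(x',x_n)$, it gives the same bound for $\partial_{x'}^\alpha J$ with $|\alpha|\le m$.

It remains to bound normal derivatives. Write $\equiv$ for equality modulo linear combinations, with smooth coefficients, of the components of $J$ and $\partial_{x'}J$. Clearly $\partial_nu\equiv0$ and $\partial_n\partial_ju\equiv0$ for $j<n$. The operator $2\operatorname{Def}^*\operatorname{Def}$ has the same second order part as $-\Delta-\nabla\operatorname{div}$. So the first equation of $\Xi U=0$, and the $x_n$-derivative of the second, read

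$$
\partial_n^2u^j\equiv0\quad(j<n),\qquad -2\partial_n^2u^n+\partial_np\equiv0,\qquad \partial_n^2u^n+V_0\,\partial_np\equiv0 .
$$

The last two give $(1+2V_0)\partial_np\equiv0$. Since $1+2V_0\ge1$, we get $\partial_np\equiv0$ and $\partial_n^2u\equiv0$. Thus

$$
\partial_nJ=a_0J+\sum_{j<n}a_j\partial_jJ,
$$

with matrices $a_j$ smooth up to $\Gamma$. By induction, every derivative of $J$ of order at most $m$ is a smooth linear combination of the $\partial_{x'}^\alpha J$ with $|\alpha|\le m$. Summing over finitely many charts, we obtain

$$
\|u\|_{H^{m+1}(\Omega)}+\|p\|_{H^m(\Omega)}\le C_m\|f\|_{H^{m+1/2}(\Gamma)} .
$$

Finally, $|p_\Omega|\le C\|p\|_{L^2(\Omega)}$, and $p-p_\Omega$ is the same for all solutions. This proves (c). ∎
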